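\documentclass[10pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,times}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\noindent{\LARGE\bf How many units does multi-particle entanglement need?}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Two parties can store any pure state in the form of EPR pairs and later retrieve it, asymptotically without loss \cite{BBPS}. Bennett et al.\ \cite{BPRST} asked which states could serve the same purpose for more parties, and called a smallest such collection a \emph{minimal reversible entanglement generating set} (MREGS). EPR pairs do not suffice \cite{LPSW}, not even together with the GHZ state \cite{AVC}. The review by Eisert and Gross \cite{EG} singles out the construction of such sets as the main obstacle to a theory of multi-particle entanglement.

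In its exact form, the question has recently received a negative answer. Gu, Wang and Qiu \cite{GWQ} and Douglas and Mghirbi \cite{DM} proved that $M$ states reversibly generate at most $M$ members of a one-parameter family of three-qubit states. Both papers also bound the resulting loss from below. In Ref.\ \cite{GWQ} the bound is a function of the $M+1$ chosen targets. In Ref.\ \cite{DM} it concerns targets of growing dimension and involves a constant that depends on the list of generators. To our knowledge, no scaling law relating the size of a generating set to its loss has been given, in either direction.

Here we find such a law. Suppose that a loss of $\eps$ EPR pairs per copy and party is tolerated. We show that any family of pure states with $D$ real parameters can then be generated, in both directions, by
\begin{equation}
 O\big((\eps^{-1}\log\eps^{-1})^{D/2}\big)
\end{equation}
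fixed states. For the set of all three-qubit states the exponent is $5/2$. We also show that the exponent $D/2$ cannot be improved: for every $D$ we give a family that requires $\Omega(\eps^{-D/2})$ generators, however large their dimension. In particular, every list of $M$ tri-partite states leaves a loss of at least $(235M)^{-2}$ on some state in $\cc^2\otimes\cc^3\otimes\cc^4$.

The factor $1/2$ in the exponent deserves a comment. Exchanging a state for a neighbor at distance $\delta$ generally costs an amount of order $\delta$, since entanglement entropies change to first order. We will see that exchanging it for several neighbors that surround it costs only $O(\delta^2\log\delta^{-1})$.

We begin with pure states and the precise statements. The upper bound is then derived by a detour through mixed states, and the lower bound from a class of states built on the erasure channel. We close with consequences and with what remains open.

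\section{Pure states}

We consider $N$ parties with a Hilbert space ${\cal H}={\cal H}_1\otimes\dots\otimes{\cal H}_N$ of finite dimension $d$. We write $\psi$ for the projector onto $\ket\psi$. Logarithms are to base two, and $h$ is the binary entropy.

\subsection{Counting the parameters of single specimens}\label{sec:count}

We say that a family ${\cal F}$ of pure states on ${\cal H}$ has \emph{at most $D$ parameters} if, for $0<\delta<1$, there is a set of $O(\delta^{-D})$ unit vectors such that every member of ${\cal F}$ can be brought within distance $\delta$ of one of them by local unitaries.

For $N\geq3$ qubits, the family of all pure states has at most
\begin{equation}\label{eq:DN}
 D_N=2^{N+1}-3N-2
\end{equation}
parameters. This is the count of Linden and Popescu \cite{LP}, and it follows from the normal form of Carteret, Higuchi and Sudbery \cite{CHS}, which we recall. Choose local bases in which $\ket{0,\dots,0}$ is a product vector of largest overlap with $\ket\psi$. The $N$ amplitudes of Hamming weight one then vanish. One global and $N$ local phases make the $N+1$ amplitudes of weights $N$ and $N-1$ real. The resulting vector lies on the unit sphere of a fixed real subspace of dimension $2^{N+1}-2N-(N+1)$. This sphere has dimension $D_N$.

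\subsection{Asymptotic manipulation with a small loss}

For states $\rho_j$ and rates $r_j\geq0$, the finite formal sum $\Gamma=\sum_jr_j[\rho_j]$ stands for the sequence
\begin{equation}
 \Gamma^{(n)}=\bigotimes_j\rho_j^{\otimes\lfloor r_jn\rfloor}.
\end{equation}
Let $E$ be the state in which party 1 shares one EPR pair with each of the other parties. One copy of $E$ yields a GHZ state, or teleports one qubit between party 1 and each other party. So any state of $k$ copies of ${\cal H}$ can be prepared from $\lceil k\log d\rceil$ copies of $E$.

We write $\Gamma\succeq\Delta$ if local operations and classical communication (LOCC), assisted by $o(n)$ copies of $E$, turn $\Gamma^{(n)}$ into $\Delta^{(n)}$ with vanishing trace-norm error on the entire output. This relation is transitive and compatible with sums and rescaling. For pure states, the entropy $S_K$ of a group $K$ of parties extends linearly to formal sums and does not increase under $\succeq$ \cite{BPRST}.

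A set ${\cal G}$ of pure $N$-party states, of arbitrary finite dimensions, is an \emph{$\eps$-generating set} for ${\cal F}$ if for each $\psi\in{\cal F}$ there is a sum $\Gamma=\sum_{g\in{\cal G}}r_g[g]$ with
\begin{equation}\label{eq:def}
 [\psi]+\eps[E]\succeq\Gamma
 \qquad\text{and}\qquad
 \Gamma+\eps[E]\succeq[\psi].
\end{equation}
Let $M({\cal F},\eps)$ be the smallest size of such a set. The MREGS problem is the case $\eps=0$. In the bi-partite setting one generator is always enough. For more parties we have the following.

\begin{theorem}\label{thm:upper}
If ${\cal F}$ has at most $D$ parameters, then, as $\eps\to0$,
\[
 M({\cal F},\eps)=O\big((\eps^{-1}\log\eps^{-1})^{D/2}\big).
\]
The generators can be taken from ${\cal H}$, and each target uses at most $4d$ of them.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $D\geq1$ there is a family ${\cal E}_D$ of $N$-party states with at most $D$ parameters such that, for all $\eps>0$,
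\[
 M({\cal E}_D,\eps)\geq\big(166\,D\sqrt{(N-1)\eps}\,\big)^{-D}.
\]
For $D=1$ one can take three parties, of dimensions $2$, $3$ and $4$. One can take $N\geq6$ qubits whenever $D<\binom{m}{\lfloor m/2\rfloor}$, where $m=\lfloor N/2\rfloor-1$.
\end{theorem}

Together, the two theorems determine the growth of the generating sets for these families up to a logarithmic factor:
\begin{equation}
 \lim_{\eps\to0}\frac{\log M({\cal E}_D,\eps)}{\log(1/\eps)}=\frac D2 .
\end{equation}

\section{Mixed states}

The key to Theorem \ref{thm:upper} is that an ensemble of pure states can be traded for a single pure state at a price set by the average density matrix alone. In this section, $C$ and the constants in $O(\cdot)$ may depend on ${\cal H}$ but not on the states.

\begin{proposition}\label{prop:mix}
Let $0<\eta\leq1/4$, and let $\rho=\sum_jp_jg_j$ be a finite mixture of pure states on ${\cal H}$. Suppose that $\ket\psi$ is an eigenvector of $\rho$ with eigenvalue at least $1-\eta$. Then Eq.\ (\ref{eq:def}) holds for $\Gamma=\sum_jp_j[g_j]$ with $\eps=C\eta\log\eta^{-1}$.
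\end{proposition}

We prove the two conversions in turn.

\subsection{From a pure state to an ensemble}

The parties will prepare a purification of $\rho$ whose purifying system is held by party 1. To do so, they use a label shared by everybody, as in the reversible superpositions of Refs.\ \cite{VDC,Vrana}. A related ensemble preparation occurs in Ref.\ \cite{GWQ}.

Write $\rho=(1-\eta)\psi+\eta\chi$ with a density matrix $\chi$. Let $\ket\xi$ purify $\chi$ on a system $R$ of party 1, and put $\ket{\psi'}=\ket\psi\ket0_R$. Let $P$ be the distribution of $n$ independent bits, each equal to $1$ with probability $\eta$, and let $k=\lceil\eta n+n^{2/3}\rceil$. Party 1 prepares, up to normalization,
\begin{equation}
 \sum_{z\in\{0,1\}^n,\ |z|\leq k}\sqrt{P(z)}\;\ket z^{\otimes N}\ket\xi^{\otimes|z|}\ket{\psi'}^{\otimes(k-|z|)}.
\end{equation}
It teleports to each party one label register and that party's share of the $k$ slots. There are $2^{nh(\eta)+o(n)}$ labels, so this uses $n(h(\eta)+\eta\log d)+o(n)$ copies of $E$.

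The parties append $n-k$ copies of $\psi'$ from the source. Controlled on $z$, each of them permutes its $n$ slots so that the copies of $\xi$ move to the positions with $z_t=1$. Parties $2,\dots,N$ then measure their label bits in the $X$ basis, and party 1 corrects the resulting signs. Since $P(|z|>k)\to0$, the state is now asymptotically equal to
\begin{equation}
 \big(\sqrt{1-\eta}\,\ket0\ket{\psi'}+\sqrt\eta\,\ket1\ket\xi\big)^{\otimes n}.
\end{equation}
Each factor purifies $\rho$. Party 1 can therefore measure each purifying system so as to leave $g_j$ with probability $p_j$ \cite{HJW}, and announce the outcomes. With probability tending to one, $g_j$ occurs $p_jn\pm o(n)$ times. Any shortfall is teleported. Hence
\begin{equation}\label{eq:forward}
 [\psi]+(h(\eta)+\eta\log d)[E]\succeq\Gamma .
\end{equation}

\subsection{From an ensemble to a pure state}

By drawing independent labels $j$ and then forgetting them, the parties obtain $\Gamma\succeq[\rho]$. It remains to remove the noise from $\rho$. We do this in two stages, both of which work with blocks of copies whose length doubles in each round.

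\medskip\noindent\emph{First stage.} We combine purification by symmetry tests \cite{CEM,Childs} with hashing \cite{BDSW}. Let $\sigma$ be a state of $L$ copies that has $\ket\psi^{\otimes L}$ as an eigenvector, with eigenvalue $1-a\geq1-\eta$. Initially, $L=1$ and $\sigma=\rho$. The operator $V$ that exchanges two such blocks commutes with $\sigma\otimes\sigma$. It takes the value $-1$ with probability $w=(1-\tr\,\sigma^2)/2$. From $(1-a)^2\leq\tr\,\sigma^2\leq(1-a)^2+a^2$ we get
\begin{equation}
 a-a^2\leq w\leq a .
\end{equation}
Suppose that $V$ is measured, and that on the outcome $-1$ the pair of blocks is replaced by a teleported $\psi^{\otimes2L}$. The result is
\begin{equation}
 \sigma'=\tfrac{1+V}2\,(\sigma\otimes\sigma)\,\tfrac{1+V}2+w\,\psi^{\otimes2L}.
\end{equation}
This state has $\ket\psi^{\otimes2L}$ as an eigenvector, with eigenvalue $(1-a)^2+w\geq1-a$. The block has doubled in length, and its error has not grown.

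Given $m$ pairs of blocks, the $m$ values of $V$ can be found cheaply. The product of the operators $V$ over any subset of the pairs is a tensor product of local unitary involutions. It can be measured with one GHZ state, as in Ref.\ \cite{HL}: each party applies its factor controlled on its GHZ qubit, measures that qubit in the $X$ basis, and announces the result. The $m$ values are independent bits of entropy $h(w)\leq h(\eta)$. So $mh(\eta)+o(m)$ random parities determine all of them with vanishing error probability. Including the replacements, we have
\begin{equation}
 2[\sigma]+(h(\eta)+2L\eta\log d)[E]\succeq[\sigma'].
\end{equation}
Per original copy, this round costs $h(\eta)/(2L)+\eta\log d$. We run $\ell=\lceil2\log\eta^{-1}\rceil$ rounds, at a total cost of at most $h(\eta)+\ell\eta\log d$. They leave independent blocks of length $L_0=2^\ell\in[\eta^{-2},2\eta^{-2}]$, each with infidelity at most $\eta$.

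\medskip\noindent\emph{Second stage.} Long blocks can be tested directly by a distributed quantum search \cite{BCW}; compare the ground-state tests of Ref.\ \cite{AHS}. For a block of length $L\geq2$, let party 1 hold an index register and a qubit, and consider the unitary
\begin{equation}
 \sum_{t=1}^L\ket t\bra t\otimes\big(\psi_t\otimes1+(1-\psi_t)\otimes X\big),
\end{equation}
where $\psi_t$ acts on copy $t$. It can be implemented with $O(\log L)$ copies of $E$. Party 1 distributes coherent copies of the index, and each party swaps its share of copy $t$ into a work register and sends that register to party 1. Party 1 applies the gate, and the preceding steps are reversed.

Extend $\ket{e_0}=\ket\psi$ to an orthonormal basis of ${\cal H}$. On a basis string $\ket{e_{s_1},\dots,e_{s_L}}$, the unitary leaves the string unchanged and acts as the search oracle that marks the positions with $s_t\neq0$. There is an algorithm with $O(\sqrt L)$ oracle calls that always accepts if no position is marked, and otherwise accepts with probability at most $1/4$ \cite{BBHT}. We run it, and replace a rejected block by a teleported $\psi^{\otimes L}$. The Kraus operators of the test are diagonal in the basis strings. Therefore a block of infidelity $y$ is rejected with probability at most $y$, and has infidelity at most $y/4$ afterwards. Joining two such blocks gives infidelity at most $y/2$. At the start of round $i=0,1,\dots$, the blocks thus have length $L_i=2^iL_0$ and infidelity at most $2^{-i}\eta$.

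For a large number $n$ of copies, stop at the index $I$ with $n/\log n\leq L_I<2n/\log n$. We form $\lfloor n/L_I\rfloor\leq\log n$ blocks of that length, and teleport the remaining $o(n)$ copies. The infidelity of the entire output is at most $\eta L_0(\log n)/L_I$, which tends to zero. The tests cost
\begin{equation}
 \sum_{i<I}\frac n{L_i}\,O\big(\sqrt{L_i}\log L_i\big)=O\Big(\frac{n\log L_0}{\sqrt{L_0}}\Big)=O(n\eta\log\eta^{-1}).
\end{equation}
Within one round the blocks are independent. The number of copies replaced in round $i$ hence has mean at most $2^{-i}\eta n$ and variance at most $\eta L_0n$. Its sum over all rounds has mean at most $2\eta n$ and standard deviation at most $I\sqrt{\eta L_0n}=o(n)$. So it exceeds $3\eta n$ with vanishing probability.

The two stages give $\Gamma+C\eta\log\eta^{-1}[E]\succeq[\psi]$. Together with Eq.\ (\ref{eq:forward}), this proves Proposition \ref{prop:mix}. \hfill$\square$

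\subsection{Constructing generating sets}

We now need a small set of states whose mixtures have every member of ${\cal F}$ as a dominant eigenvector. The gain from $\delta$ to $\delta^2$ is the one familiar from the approximation of convex bodies by polytopes \cite{Dudley}.

\begin{lemma}\label{lem:cloud}
Let $\ket\varphi$ be a unit vector and $0<\delta<1/(16d)$. There are $4d$ pure states such that every unit vector $\ket\psi$ within distance $\delta$ of $\ket\varphi$ is an eigenvector of some mixture of them, with eigenvalue at least $1-16d\delta^2$.
\end{lemma}

\noindent\emph{Proof.} Fix an orthonormal basis of ${\cal H}$, and let $\ket e$ run over its elements multiplied by $\pm1$ and $\pm i$. Put $t=2\sqrt{2d}\,\delta$, and let $g_e$ be the state proportional to $\ket\varphi+t\ket e$. Given $\ket\psi$, write $\ket\varphi+t\ket e=\ket\psi+\ket{v_e}$. Then $\|v_e\|^2\leq16d\delta^2<\delta$. Consider the vectors
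\begin{equation}
 \ket{w_e}=(1-\psi)\big(\ket\psi+\ket{v_e}\big)\big(\bra\psi+\bra{v_e}\big)\ket\psi
 =\big(1+\langle v_e|\psi\rangle\big)(1-\psi)\ket{v_e},
\end{equation}
which are orthogonal to $\ket\psi$. For any unit vector $\ket u\perp\ket\psi$, some $e$ has $\mathrm{Re}\langle u|e\rangle\leq-1/\sqrt{2d}$, and then
\begin{equation}
 \mathrm{Re}\langle u|w_e\rangle\leq\delta-2\delta+\|v_e\|^2<0 .
\end{equation}
By the separating hyperplane theorem, zero lies in the convex hull of the $\ket{w_e}$. This means that $\ket\psi$ is an eigenvector of a mixture of the $g_e$. The eigenvalue is an average of the numbers $\bra\psi g_e\ket\psi\geq1-\|v_e\|^2$. \hfill$\square$

\medskip
To prove Theorem \ref{thm:upper}, apply Lemma \ref{lem:cloud} to each of the $O(\delta^{-D})$ vectors from Section \ref{sec:count}. Local unitaries are free. By Proposition \ref{prop:mix}, the resulting $O(\delta^{-D})$ states form a generating set with loss $O(\delta^2\log\delta^{-1})$. Now take $\delta$ to be a small constant times $(\eps/\log\eps^{-1})^{1/2}$. \hfill$\square$

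\section{Erasure states}

We turn to Theorem \ref{thm:lower}. Entropies alone can be matched by combining generators of very different kinds. For the states below this is impossible: nearly every generator in use must by itself have almost the same ratio of mutual information to entropy as the target.

\subsection{Definition and examples}

Divide the parties into three groups $A$, $B$, $C$, and write $I=S_A+S_B-S_C$ for the mutual information between $A$ and $B$ in a pure state. We call $\psi$ an \emph{erasure state} with parameter $\lambda$ if $A$ is a qubit and
\begin{equation}\label{eq:erasure}
 \tr_C\,\psi=\frac12\sum_{x=0,1}\ket x\bra x\otimes\big(\lambda\beta_x+(1-\lambda)\beta_{\rm e}\big),
\end{equation}
where the states $\beta_0,\beta_1,\beta_{\rm e}$ have orthogonal supports. Then $S_A(\psi)=1$ and $I(\psi)=\lambda$. The simplest example, with $0\leq\lambda\leq1$, is the family
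\begin{equation}\label{eq:tri}
 \frac1{\sqrt2}\sum_{x=0,1}\ket x_A\Big(\sqrt\lambda\,\ket x_B\ket{x,0}_C+\sqrt{1-\lambda}\,\ket{\rm e}_B\ket{x,1}_C\Big)
\end{equation}
in $\cc^2\otimes\cc^3\otimes\cc^4$. This is our tri-partite family ${\cal E}_1$.

For general $D$, take two qubits $A,Z$ and $m$ qutrits, together with distinct subsets $T_0,\dots,T_D$ of the qutrits, all of the same size $w\geq1$. Let $\ket{k_T}$ be the basis string equal to $k$ on $T$ and to $0$ elsewhere. The family ${\cal E}_D$ consists of the vectors
\begin{equation}\label{eq:multi}
 \ket{\psi_p}=\frac12\sum_{x=0,1}\ket x_A\ket x_Z\sum_{j=0}^D\sqrt{p_j}\,\big(\ket{1_{T_j}}+(-1)^x\ket{2_{T_j}}\big),
\end{equation}
where $p$ is a probability distribution. They lie on a $D$-dimensional sphere, so the family has at most $D$ parameters.

For each $j$, the state $\psi_p$ is an erasure state with $B=T_j$ and $\lambda=p_j$. To see this, note that tracing out $Z$ makes $x$ classical, and trace out the qutrits outside $T_j$ in the standard basis. The all-zero string outside $T_j$ selects the $j$-th term. It has weight $p_j$ and leaves one of two orthogonal states on $B$, according to $x$. Any other string fixes whether the branch is $1$ or $2$, so that $x$ enters only through a global sign. It leaves a vector on $B$ with fewer than $w$ non-zero entries, which is orthogonal to the two states just found.

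Storing each qutrit in two qubits, held by separate parties, and choosing $w=\lfloor m/2\rfloor$ gives the $N$-qubit families of Theorem \ref{thm:lower}. If $N$ is odd, one qubit is idle.

\begin{proposition}\label{prop:ratio}
Let $\psi$ be an erasure state with parameter $\lambda$. Suppose that Eq.\ (\ref{eq:def}) holds for a sum $\Gamma=\sum_gr_g[g]$ of pure states, and that $\nu=(N-1)\eps\in(0,1/9]$. Then
\[
 \sum_gr_g\,\big|I(g)-\lambda S_A(g)\big|\leq73\sqrt\nu .
\]
\end{proposition}

The proof takes up the next two subsections. Any cut separates at most $N-1$ of the EPR pairs in $E$, so Eq.\ (\ref{eq:def}) implies
\begin{equation}\label{eq:entropies}
 |S_i(\Gamma)-S_i(\psi)|\leq\nu,\qquad i=A,B,C.
\end{equation}
Split the generators into two arbitrary classes, $\Gamma=\Gamma'+\Gamma''$. Our aim is to show that
\begin{equation}\label{eq:part}
 I(\Gamma')\leq\lambda S_A(\Gamma')+36\sqrt\nu .
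\end{equation}

\subsection{Reduction to a filtering operation}

We use typical projectors of width $o(n)$. For $i=A,B,C$, let $P_i$ be the one for the marginal of $\psi^{\otimes n}$ on $i$. It has rank $2^{nS_i(\psi)+o(n)}$, carries weight tending to one, and selects eigenvalues $2^{-nS_i(\psi)+o(n)}$.

Apply the three corresponding projectors to the state vectors of $\Gamma'^{(n)}$ and of $\Gamma''^{(n)}$, without renormalizing. Call the tensor product of the two results $\ket{\hat\Gamma}$, and call the typical subspaces $A',B',C'$ and $A'',B'',C''$. Thus $|A'|=2^{nS_A(\Gamma')+o(n)}$, where $|\cdot|$ denotes the dimension. Projecting the other two groups can only decrease a marginal. So the marginal of $\hat\Gamma$ on $A'$ has operator norm at most $2^{o(n)}/|A'|$, and the same holds for the other five subspaces.

The first step replaces the LOCC protocol by a single product of contractions. A similar truncation of singular values is used in Ref.\ \cite{GWQ}.

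\begin{lemma}\label{lem:overlap}
There are operators $K_i=K_iP_i$ of norm at most one, mapping into $A'A''$, $B'B''$ and $C'C''$ respectively, such that
\[
 f:=\big|\bra{\hat\Gamma}K_A\otimes K_B\otimes K_C\ket\psi^{\otimes n}\big|\geq2^{-4\nu n-o(n)} .
\]
\end{lemma}

\noindent\emph{Proof.} Let $\ket\Phi$ consist of the $\eps n+o(n)$ copies of $E$ used in the first conversion in Eq.\ (\ref{eq:def}). Put $\ket{\hat\Psi}=(P_A\otimes P_B\otimes P_C)\ket\psi^{\otimes n}\otimes\ket\Phi$. Let $Q_i$ be the tensor product of $P_i$ with the support projector of the marginal of $\Phi$ on $i$. Let $d_i$ be the rank of $Q_i$, and let $\gamma_i$ be the marginal of $\hat\Gamma$ on $i$. By Eq.\ (\ref{eq:entropies}),
\begin{equation}
 t_i:=144\,d_i\|\gamma_i\|\leq2^{2\nu n+o(n)} .
\end{equation}

The protocol has product Kraus operators $J^k=J^k_A\otimes J^k_B\otimes J^k_C$, and $\sum_k|\bra{\hat\Gamma}J^k\ket{\hat\Psi}|^2\to1$. Set
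\begin{equation}
 a_k=\|J^k\ket{\hat\Psi}\|^2,\qquad b_k=\prod_i\tr\big[J^k_iQ_iJ_i^{k\dagger}\big]/d_i .
\end{equation}
Since the protocol preserves the trace, $\sum_ka_k\leq1$ and $\sum_kb_k=1$. For large $n$, some $k$ therefore has $|\bra{\hat\Gamma}J^k\ket{\hat\Psi}|^2>(a_k+b_k)/4$. For this $k$, let $J_i$ be the multiple of $J_i^kQ_i$ with $\tr[J_iJ_i^\dagger]=d_i$. Then $\ket\phi=J_A\otimes J_B\otimes J_C\ket{\hat\Psi}$ satisfies
\begin{equation}\label{eq:branch}
 |\langle\hat\Gamma|\phi\rangle|\geq\tfrac12\max\{1,\|\phi\|\}.
\end{equation}

Let $R_i$ project onto the eigenvalues of $J_iJ_i^\dagger$ above $t_i$. Its rank is at most $d_i/t_i$, so $\|R_i\ket{\hat\Gamma}\|\leq1/12$. The product $\bigotimes_i(1-R_i)$ thus changes $\ket{\hat\Gamma}$ by at most $1/4$ in norm. With Eq.\ (\ref{eq:branch}), we find $|\bra{\hat\Gamma}\bigotimes_i(1-R_i)\ket\phi|\geq1/4$. The operators $(1-R_i)J_i/\sqrt{t_i}$ are contractions, and they give an overlap of at least $2^{-3\nu n-o(n)}$ between $\ket{\hat\Psi}$ and $\ket{\hat\Gamma}$.

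Finally, $\ket\Phi$ is a linear combination of product unit vectors whose coefficients have moduli summing to at most $2^{\nu n/2+o(n)}$. Keep the best term and absorb its factors into the contractions. Composing with the projectors onto the typical output spaces does not change the overlap. \hfill$\square$

\subsection{Detecting an excess of mutual information}

One may think of $A'$ as a compressed version of the random string held by $A$. For classical messages, the correlation that survives compression is governed by the hypothesis test of Ahlswede and Csisz\'ar \cite{AC}, and strong converses follow from inequalities of hypercontractive type \cite{LHV,CDR}. In our case the message $A'$ is quantum. We will use the overlap $f$ to extract a classical test from it.

Let $X$ be uniform on $\{0,1\}^n$. Let $Y$ arise from $X$ by keeping each bit independently with probability $\lambda$ and replacing it by ${\rm e}$ otherwise. The hypercontractivity of this pair was studied by Nair and Wang \cite{NW}. We need only the following simple version.

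\begin{lemma}\label{lem:hyper}
Let $0<\theta\leq1$ and $\alpha=\lambda\theta(1+\theta)$. For functions $v,u$ with values in $[0,1]$,
\[
 \ee[v(X)u(Y)]\leq(\ee v)^{1/(1+\alpha)}\,(\ee u)^{\theta/(1+\theta)} .
\]
\end{lemma}

\noindent\emph{Proof.} By H\"older's inequality, it is enough to prove $\|\ee[v|Y]\|_{1+\theta}\leq\|v\|_{1+\alpha}$ for $v\geq0$. If $\alpha\geq\theta$, this is Jensen's inequality. Let $\alpha<\theta$. Such norm bounds tensorize by Minkowski's inequality, so we may take $n=1$ and $v=1\pm z$ with $|z|\leq1$. For $0\leq s\leq1$,
\begin{equation}
 \mu_s:=\ee v^{1+s}=1+s(1+s)\sum_{k\geq1}\frac{z^{2k}}{(2k)!}\prod_{j=1}^{2k-2}(j-s).
\end{equation}
Comparing terms gives $\lambda(\mu_\theta-1)\leq\mu_\alpha-1$. Since $\mu_\alpha\geq1$,
\begin{equation}
 \|\ee[v|Y]\|_{1+\theta}^{1+\theta}=1-\lambda+\lambda\mu_\theta\leq\mu_\alpha\leq\mu_\alpha^{(1+\theta)/(1+\alpha)},
\end{equation}
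as required. \hfill$\square$

\medskip
We now construct $v$ and $u$. For a string $y$, put $\beta_y=\beta_{y_1}\otimes\dots\otimes\beta_{y_n}$. Define
\begin{equation}
 {\cal K}(\beta)=\tr_{B''}\big[K_B\beta K_B^\dagger\big],\qquad
 \tau_x=\ee[{\cal K}(\beta_Y)\,|\,X=x],\qquad
 \omega_x=\tr_{A''}\big[K_A\ket x\bra xK_A^\dagger\big].
\end{equation}
The operators $\tau_x$ on $B'$ and $\omega_x$ on $A'$ are positive and have trace at most one. Let $\varrho=2^{-n}\sum_x\ket x\bra x\otimes\tau_x$. By Eq.\ (\ref{eq:erasure}), the marginal on $A'A''B'$ of the filtered vector in Lemma \ref{lem:overlap} is at most $K_A\varrho K_A^\dagger$. Let $\gamma$ be the marginal of $\hat\Gamma$ on the same systems. Uhlmann's theorem gives
\begin{equation}\label{eq:uhlmann}
 \big\|\sqrt\varrho\,K_A^\dagger\sqrt\gamma\big\|_1\geq f .
\end{equation}
The operator $\gamma$ is a product of an operator on $A'B'$ and one on $A''$. The first factor has the same non-zero spectrum as a marginal on $C'$. Its support projector $\Pi$ therefore has rank at most $|C'|$, and $\|\gamma\|\leq2^{o(n)}/(|C'||A''|)$.

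Next we remove the large eigenvalues of $\tau_x$. Put
\begin{equation}
 \kappa=|C'|/|A'|,\qquad t=\max\{1,\ 4\cdot2^n\kappa\|\gamma\|/f^2\}.
\end{equation}
Eq.\ (\ref{eq:entropies}) gives $|A'||A''|\geq2^{n(1-\nu)-o(n)}$, so $t\leq2^{9\nu n+o(n)}$. Write $\tau_x=\tau_x^-+\tau_x^+$, where $\tau_x^+$ is the spectral part above $t/\kappa$, and split $\varrho=\varrho^-+\varrho^+$ accordingly. As $\varrho^+$ has rank at most $2^n\kappa/t$ and trace at most one,
\begin{equation}
 \big\|\sqrt{\varrho^+}K_A^\dagger\sqrt\gamma\big\|_1\leq\big(2^n\kappa\|\gamma\|/t\big)^{1/2}\leq f/2 .
\end{equation}
So $\varrho^-$ contributes at least $f/2$ to Eq.\ (\ref{eq:uhlmann}). Insert $\sqrt\gamma=\Pi\sqrt\gamma$ and apply the Cauchy--Schwarz inequality, using $\tr\,\gamma\leq1$. This yields
\begin{equation}
 \tr[\Pi\,\Omega]\geq f^2/4,\qquad\text{where}\quad\Omega=2^{-n}\sum_x\omega_x\otimes\tau_x^- .
\end{equation}
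A second application of the same inequality gives
\begin{equation}
 4^{-n}\sum_{x,z}\tr[\omega_x\omega_z]\,\tr[\tau_x^-\tau_z^-]=\tr\,\Omega^2\geq\frac{f^4}{16\,|C'|} .
\end{equation}
Fix a string $z$ for which the average over $x$ is at least this large, and set
\begin{equation}
 v(x)=\tr[\omega_x\omega_z],\qquad u(y)=\frac\kappa t\,\tr\big[{\cal K}(\beta_y)\,\tau_z^-\big].
\end{equation}
Both functions take values in $[0,1]$. Since $\tau_x\geq\tau_x^-$,
\begin{equation}\label{eq:uv}
 \ee[v(X)u(Y)]\geq\frac{f^4}{16\,t\,|A'|}\geq2^{-n(S_A(\Gamma')+25\nu)-o(n)} .
\end{equation}

The separate expectations are small. First, $\sum_x\omega_x=\tr_{A''}[K_AK_A^\dagger]\leq|A''|\cdot1$. Second, $\ee\beta_Y$ is the marginal of $\psi^{\otimes n}$ on $B$, and $K_B=K_BP_B$. Hence $\ee\,{\cal K}(\beta_Y)\leq|B''|\,2^{-nS_B(\psi)+o(n)}\cdot1$. With Eq.\ (\ref{eq:entropies}) and $t\geq1$, we obtain
\begin{align}
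 \ee v&\leq2^{-n}|A''|\leq2^{-n(S_A(\Gamma')-\nu)+o(n)},\\
 \ee u&\leq\kappa\,|B''|\,2^{-nS_B(\psi)+o(n)}\leq2^{-n(I(\Gamma')-\nu)+o(n)} .
\end{align}
Combine these bounds with Eq.\ (\ref{eq:uv}) and Lemma \ref{lem:hyper}, and let $n\to\infty$. The result is
\begin{equation}
 \frac\theta{1+\theta}\,I(\Gamma')\leq\alpha S_A(\Gamma')+27\nu .
\end{equation}
Since $S_A(\Gamma')\leq2$ and $\theta\leq1$, it follows that
\begin{equation}
 I(\Gamma')\leq\lambda(1+\theta)^2S_A(\Gamma')+54\nu/\theta\leq\lambda S_A(\Gamma')+6\theta+54\nu/\theta .
\end{equation}
The choice $\theta=3\sqrt\nu$ proves Eq.\ (\ref{eq:part}).

Now let $\Gamma'$ contain exactly the generators with $I(g)>\lambda S_A(g)$. The positive terms of $\sum_gr_g(I(g)-\lambda S_A(g))$ add up to at most $36\sqrt\nu$. By Eq.\ (\ref{eq:entropies}), the whole sum is at least $-3\nu$. The absolute values hence add up to at most $72\sqrt\nu+3\nu\leq73\sqrt\nu$. This proves Proposition \ref{prop:ratio}. \hfill$\square$

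\subsection{Counting the generators}

Let ${\cal G}$ be a finite $\eps$-generating set for ${\cal E}_D$. We may assume $\nu\leq1/9$, as the bound of Theorem \ref{thm:lower} is trivial otherwise. Let $I_j$ denote the mutual information between $A$ and $T_j$. To each generator with $S_A(g)>0$, assign the point
\begin{equation}
 q(g)=\big(I_1(g),\dots,I_D(g)\big)/S_A(g)\in\mathbb{R}^D .
\end{equation}
For the family (\ref{eq:tri}), take $I_1=I$ and $p_1=\lambda$.

Fix a target with parameters $p=(p_1,\dots,p_D)$, and sum Proposition \ref{prop:ratio} over the $D$ choices of $B$. This gives
\begin{equation}
 \sum_{g:\,S_A(g)>0}r_gS_A(g)\,\|q(g)-p\|_1\leq73D\sqrt\nu,
 \qquad\text{while}\qquad\sum_gr_gS_A(g)\geq1-\nu\geq\tfrac89 .
\end{equation}
So some $g\in{\cal G}$ has $\|q(g)-p\|_1\leq83D\sqrt\nu$. The $\ell_1$-balls of this radius around the points $q(g)$ thus cover the simplex of all $p$. The simplex has volume $1/D!$, and each ball has volume $(166D\sqrt\nu)^D/D!$. This proves Theorem \ref{thm:lower}. \hfill$\square$

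\section{Applications of the scaling law}

Combining the theorems with Eq.\ (\ref{eq:DN}) gives bounds for the set ${\cal Q}_N$ of all pure states of $N$ qubits.

\begin{corollary}
For $N\geq3$, as $\eps\to0$,
\[
 M({\cal Q}_N,\eps)=O\big((\eps^{-1}\log\eps^{-1})^{2^N-3N/2-1}\big).
\]
For $N\geq6$, with $m=\lfloor N/2\rfloor-1$ and $D=\binom m{\lfloor m/2\rfloor}-1$, also $M({\cal Q}_N,\eps)=\Omega(\eps^{-D/2})$. The number of units is thus polynomial in $1/\eps$, with a degree that grows exponentially in $N$.
\end{corollary}

The loss can also be measured as the fraction of copies that fails to come back, by requiring $[\psi]\succeq\Gamma\succeq(1-\eps)[\psi]$. This implies Eq.\ (\ref{eq:def}) with loss $\eps\log d$, since the missing copies can be teleported. The lower bounds therefore carry over, up to constants.

The upper bound carries over for families whose entropies across all cuts are at least some $s>0$. With help from the others, any two parties can distill EPR pairs at the rate given by the smallest entropy of a cut that separates them \cite{HOW}. Time sharing gives $[\psi]\succeq\frac s{N-1}[E]$, and Eq.\ (\ref{eq:def}) then implies
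\begin{equation}
 \big(1+2(N-1)\eps/s\big)[\psi]\succeq[\psi]+2\eps[E]\succeq\Gamma+\eps[E]\succeq[\psi].
\end{equation}
After $E$ is added to the generators, the fraction lost in a round trip is $O(\eps)$. For such a family with $D\geq1$ parameters, $M$ suitably chosen states hence return all but a fraction $O(M^{-2/D}\log M)$ of the copies.

Two questions remain open. We do not know whether the logarithm in Theorem \ref{thm:upper} is necessary. Nor have we determined the exact exponent for ${\cal Q}_N$. Our lower bound relies on erasure marginals, which generic states do not have, and Theorem \ref{thm:lower} does not cover fewer than six qubits. We conjecture that the exponent is $D_N/2$ for all $N\geq3$, so that the parameters which classify single specimens also set the size of the asymptotic theory.

\end{document}
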